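\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\J}{\mathbb J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\1}{\mathbf 1}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\HS}{\mathrm{HS}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Rough volatility at the Monte Carlo rate]
{Multilevel approximation of rough volatility models at the Monte Carlo rate}
\author{Claude}
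\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that option prices in the rough Bergomi model can be computed with
root mean square error $\eps$ at the optimal cost $\cO(\eps^{-2})$, for every
Hurst index $H>0$. The result covers measurable payoffs at finitely many
dates and arithmetic Asian puts, and the estimators are unbiased. For payoffs
at finitely many dates, an arbitrary monotone square integrable kernel costs
at most three additional logarithms. An averaged multilevel stochastic
approximation scheme solves calibration and quantile problems at the same
rates.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ and $W^\perp$ be independent Brownian motions, let $\rho\in(-1,1)$ and
put $\bar\rho=\sqrt{1-\rho^2}$. Given a kernel $K\in L^2(0,1)$ and functions
$\mu\colon[0,1]\to\R$ and $g\colon\R\to(0,\infty)$, define for $t\in[0,1]$
\begin{equation}\label{eq:model}
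\begin{split}
V_t&=\mu(t)+\int_0^tK(t-s)\,dW_s,\\
X_t&=\int_0^t g(V_s)\,(\rho\,dW_s+\bar\rho\,dW^\perp_s)
-\frac12\int_0^tg(V_s)^2\,ds .
\end{split}
\end{equation}
We want to compute expectations of functionals of the log-price $X$ and to
solve equations in such expectations. The main example is the rough Bergomi
model,
\begin{equation}\label{eq:rB}
K(t)=\sqrt{2H}\,t^{H-\frac12},\qquad g(x)=e^{\nu x/2},\qquad
\mu(t)=\tfrac1\nu\log\xi_0(t)-\tfrac\nu2t^{2H},
\end{equation}
with Hurst index $H\in(0,\frac12]$, $\nu>0$ and forward variance curve $\xi_0$.

This model was introduced by Bayer, Friz and Gatheral \cite{BFG16}, following
the empirical finding of \cite{GJR18} that $H$ is of the order $0.1$. It is
usually simulated with the hybrid scheme of \cite{BLP17}. Such discretisations
have strong order $H$, and for a closely related model Neuenkirch and Shalaiko
\cite{NS16} showed that this order cannot be improved on equidistant grids.
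Weak orders up to $\alpha=(3H+\frac12)\wedge1$ have been established for
linear $g$ or for polynomial or smooth test functions
\cite{BHT22,BFN22,Gas23,FSW25,BJP23}. Even if one grants this order for all
payoffs, at nearly linear cost per path, the multilevel method of Giles
\cite{Gil08} yields the cost
\[
\eps^{-2-(1-2H)/\alpha}
\]
for accuracy $\eps$, up to logarithms. The exponent is $3$ for $H=0.1$ and
tends to $4$ as $H\to0$. Extrapolation and smoothing were studied numerically
in \cite{BBT20}. The cost $\cO(\eps^{-2})$ was reached in \cite{BD22} for VIX
options, whose payoff does not involve the stochastic integral in
\eqref{eq:model}. To our knowledge it has remained open whether this cost can
be reached for options on the asset itself when $H$ is small.

We answer this question affirmatively. In Dereich's
analysis \cite{Der19} of averaged multilevel stochastic approximation, which
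continues \cite{Fri16,DM19}, the underlying model enters only through
the means, the moments and the costs of the level corrections. The usual
corrections, which are differences of two discretisations, have variance of
order $n^{-2H}$ on a grid with $n$ steps. This places rough volatility in the
slow regime of \cite{Der19}. But a correction need not be a pathwise
difference, as the antithetic corrections of \cite{GS14} already show. We
construct corrections with the same means, with variance of order $n^{-1-2H}$
and with cost of order $n\log n$. To do so we interpolate between the
\emph{laws} of two consecutive levels and simulate the derivative along the
interpolation.

Three theorems follow from this construction. Section~\ref{sec:dates} treats
payoffs at finitely many dates, Section~\ref{sec:path} treats functionals of
the whole path, and Section~\ref{sec:SA} treats equations such as those arising
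in calibration.

We write $\|\cdot\|_p$ for the $L^p$-norm and $\dagger$ for the transpose. The
letters $C$ and $C_p$ denote finite constants that may change from line to
line. Arithmetic operations, elementary functions, uniform and normal random
numbers, and evaluations of $g,g',g'',\mu$, $t\mapsto\int_0^tK$ and
$t\mapsto\int_0^tK^2$ have unit cost. Evaluating a payoff at $m$ dates, or at a
piecewise linear path with $m$ pieces, has cost $m$.

\subsection{Multilevel quadrature for finitely many dates}\label{sec:dates}

The roughness of the model is measured by
\[
\omega(t)=\Bigl(\int_0^tK(s)^2\,ds\Bigr)^{1/2}.
\]

\begin{defi}
Let $\kappa\ge1$. The model \eqref{eq:model} is called
\emph{$\kappa$-admissible} if the following holds.
\begin{enumerate}
\item[(A)] \emph{Kernel.} $K$ is nonnegative and nonincreasing, and
$\kappa^{-1}\le\omega(1)\le\kappa$.
\item[(B)] \emph{Mean.} $|\mu(0)|\le\kappa$, and for $s\le t$ one has
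$|\mu(t)-\mu(s)|\le\kappa\,(t-s+\omega(t)^2-\omega(s)^2)$.
\item[(C)] \emph{Volatility function.} $g\in C^2(\R)$ and
$(g+1/g+|g'|+|g''|)(x)\le\kappa e^{\kappa|x|}$.
\item[(D)] \emph{Correlation.} $\bar\rho\ge\kappa^{-1}$.
\end{enumerate}
\end{defi}

If $\log\xi_0$ is Lipschitz, then \eqref{eq:rB} is $\kappa$-admissible with a
$\kappa$ that does not depend on $H$, and $\omega(t)=t^H$.

For $m\in\N$ let $\bX=(X_{i/m}-X_{(i-1)/m})_{i=1,\dots,m}$. A \emph{payoff} is
a measurable function $\varphi$ on $\R^m$ with
$|\varphi(x)|\le\kappa(1+|x|)^\kappa$. In Section~\ref{sec:corr} we define a
discretisation $\bX^{(n)}$ of $\bX$ and a pair $(\bx^{(n)},\cW^{(n)})$
consisting of a random point and a random weight. The \emph{level corrections}
are
\begin{equation}\label{eq:Delta}
\Delta_0=\varphi(\bX^{(m)})\quad\text{and}\quad
\Delta_\ell=\varphi(\bx^{(m2^\ell)})\,\cW^{(m2^\ell)}\quad(\ell\in\N).
\end{equation}
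We combine them by choosing the level at random, as in \cite{McL11,RG15}.

\begin{algo}[Multilevel estimator]\label{algo:ML}
Fix numbers $\omega_\ell$ with $\omega(2^{-\ell})\le\omega_\ell\le\kappa$ for
$\ell\in\N_0$, and an accuracy $s\in\N_0\cup\{\infty\}$. Put
\[
p_\ell=\frac{2^{-\ell-1}\,\omega_\ell}{\kappa\sqrt{\ell+1}}
\quad\text{and}\quad R(s)=\sum_{\ell=0}^s\sqrt{\ell+1}\,\omega_\ell .
\]
For $\ell\le s$, with probability $p_\ell$, simulate $\Delta_\ell$ and return
$Z_s=\Delta_\ell/p_\ell$. With the remaining probability return $Z_s=0$.
\end{algo}

\begin{theorem}\label{theo:dates}
Let the model be $\kappa$-admissible and let $\varphi$ be a payoff. There is a
constant $C$, depending only on $\kappa$ and $m$, such that for all $s$ with
$R(s)<\infty$
\begin{equation}\label{eq:three}
|\E[Z_s]-\E[\varphi(\bX)]|\le C2^{-s/2},\quad \E[|Z_s|^2]\le CR(s),\quad
\E[\mathrm{cost}(Z_s)]\le CR(s).
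\end{equation}
Moreover, the following holds for $\eps\in(0,\frac12)$.
\begin{enumerate}
\item If $R(\infty)<\infty$, then $Z_\infty$ is unbiased, and averaging
independent copies gives root mean square error $\eps$ at expected cost
$\cO(\eps^{-2})$. This applies to \eqref{eq:rB} for every $H>0$.
\item For every $\kappa$-admissible model, root mean square error $\eps$ is
reached at expected cost at most $C\eps^{-2}\log^3(1/\eps)$.
\item Let $N\in\N$. Suppose that a randomised algorithm accesses $\varphi$
through point evaluations, and uses at most $N$ of them in expectation for
every measurable $\varphi$ with $|\varphi|\le1$. Then its mean square error is
at least $3/(16N)$ for one such $\varphi$.
\end{enumerate}
\end{theorem}

\begin{rem}[Scope of the theorem]
Puts, digital options and discretely monitored barrier puts are covered. In
the model \eqref{eq:rB} with $\rho\le0$ the price $e^X$ is a martingale
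\cite{Gas19}, so calls follow by put-call parity. Statement (2) needs no
H\"older regularity of $V$. It includes monotone kernels that behave like
$t^{-1/2}\log^{-p}(1/t)$ at zero, as in \cite{BHP21}, and for $p>2$ these
satisfy the hypothesis of (1). The proof does use that $V$ is Gaussian and
that $|\rho|<1$. Volterra equations with state dependent noise, such as the
rough Heston model, are not treated.
\end{rem}

Section~\ref{sec:pf1} contains the proof.

\subsection{Multilevel quadrature for path-dependent functionals}
\label{sec:path}

Our estimates are explicit in $m$, so the number of dates can serve as a second
level index.

\begin{theorem}\label{theo:path}
Let the model be $\kappa$-admissible with $\omega(t)\le\kappa t^H$ for some
$H\in[0,\frac12]$.
\begin{enumerate}
\item If $H>0$, then for every $c>0$ the price
$\E[(c-\int_0^1e^{X_t}dt)_+]$ of the Asian put has an unbiased estimator with
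finite variance and finite expected cost. In particular, root mean square
error $\eps$ is reached at expected cost $\cO(\eps^{-2})$.
\item Let $f\colon C[0,1]\to\R$ be Lipschitz for the supremum norm. For every
$\delta>0$, $\E[f(X)]$ can be computed with root mean square error $\eps$ at
expected cost $\cO(\eps^{-4/(1+2H)-\delta})$.
\end{enumerate}
\end{theorem}

\begin{rem}[Comparison with strong approximation]
For general Lipschitz functionals, the multilevel method based on the strong
order $H$ has cost exponent $1/H$. Our exponent $4/(1+2H)$ is smaller for all
$H<\frac12$ and stays bounded as $H\to0$. For $H=0.1$ it is $10/3$ instead of
$10$. We do not know whether it is optimal.
\end{rem}

For the proof see Section~\ref{sec:pf2}.

\subsection{Averaged multilevel stochastic approximation for calibration}
\label{sec:SA}

Let $\Theta\subset\R^d$ be compact and convex, and let $\Pi$ be the Euclidean
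projection onto $\Theta$, to which we assign unit cost. For each
$\theta\in\Theta$ let a $\kappa$-admissible model and an $\R^d$-valued payoff
$\varphi_\theta$ be given, both measurable in $\theta$. The constants $\kappa$
and $m$ and the bounds $\omega_\ell$ are the same for all $\theta$. We look for
a zero of
\[
F(\theta)=\E[\varphi_\theta(\bX^\theta)],
\]
and write $\Delta_\ell(\theta)$ and $Z_s(\theta)$ for the corrections and
estimators that belong to $\theta$. As in \cite{Der19}, the accuracy grows
along the iteration, and the iterates are averaged as in \cite{PJ92}.

\begin{algo}[Averaged multilevel scheme]\label{algo:SA}
Fix $\theta_0\in\Theta$ and $\psi\in(\frac12,1)$. Put $\gamma_j=j^{-\psi}$ and
$s_j=\lceil2\log_2j\rceil$. Using new random numbers in each step, let
\[
\theta_j=\Pi\bigl(\theta_{j-1}+\gamma_jZ_{s_j}(\theta_{j-1})\bigr)
\quad\text{and}\quad\bar\theta_N=\frac1N\sum_{j=0}^{N-1}\theta_j .
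\]
\end{algo}

\begin{theorem}\label{theo:SA}
Let $\theta^*$ be an interior point of $\Theta$. Suppose that there are
$L,C>0$, $\lambda\in(0,1]$ and $G\in\R^{d\times d}$ such that for
$\theta\in\Theta$
\begin{equation}\label{eq:contr}
\langle F(\theta),\theta-\theta^*\rangle\le-L|\theta-\theta^*|^2,\qquad
|F(\theta)-G(\theta-\theta^*)|\le C|\theta-\theta^*|^{1+\lambda}.
\end{equation}
Let $\psi\in(\frac1{1+\lambda},1)$. Then $\bar\theta_N$ has expected cost
$\cO(NR(s_N))$, and the sequence $\sqrt{N/R(s_N)}\,(\bar\theta_N-\theta^*)$ is
tight.

Suppose in addition that $R(\infty)<\infty$ and that, for each $\ell$, the law
of $\Delta_\ell(\theta)$ is weakly continuous at $\theta^*$. Then the expected
cost is $\cO(N)$ and
\[
\sqrt N(\bar\theta_N-\theta^*)\Rightarrow
\mathcal N\bigl(0,G^{-1}\Sigma(G^{-1})^\dagger\bigr),\qquad
\Sigma=\sum_{\ell=0}^\infty\frac1{p_\ell}
\E[\Delta_\ell(\theta^*)\Delta_\ell(\theta^*)^\dagger].
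\]
\end{theorem}

\begin{rem}[Examples]
Quantiles of $X_1$ correspond to $m=1$ and
$\varphi_\theta(x)=a-\1_{\{x\le\theta\}}$. In calibration, $\theta$ collects
model parameters, which may include $H$, and $\varphi_\theta$ is a vector of
pricing errors multiplied by a preconditioning matrix. If $H$ is bounded away
from zero on $\Theta$, the error is of order $\mathrm{cost}^{-1/2}$. With the
usual corrections, the slow regime of \cite{Der19} gives at best the exponent
$\alpha/(2\alpha-2H+1)$, which is $\frac13$ for $H=0.1$.
\end{rem}

The theorem is proved in Section~\ref{sec:pf3}.

\section{The level corrections for the hybrid scheme}\label{sec:corr}

Throughout this section the model is $\kappa$-admissible and $p\ge2$. Constants
depend only on $\kappa$ and $p$, and in particular not on $m$ or $n$.

Let $n$ be a multiple of $m$. Put $h=1/n$, $t_k=kh$ and
$\J_i=\{k\in\N:(i-1)n/m<k\le in/m\}$, and let
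\[
K_j=\frac1h\int_{t_{j-1}}^{t_j}K(s)\,ds,\qquad
c_k^2=\omega(t_{k-1})^2-h\sum_{j=1}^{k-1}K_j^2 ,
\]
where $c_k^2\ge0$ by the Cauchy--Schwarz inequality. We set $K_j=0$ for
$j\le0$. For independent $w_k\sim\mathcal N(0,h)$ and
$\zeta_k\sim\mathcal N(0,1)$ let
\begin{equation}\label{eq:scheme}
V^{(n)}_k=\mu(t_{k-1})+\sum_{l<k}K_{k-l}\,w_l+c_k\zeta_k\qquad(k=1,\dots,n).
\end{equation}
This is a variant of the hybrid scheme \cite{BLP17} in which $V^{(n)}_k$ has
exactly the law of $V_{t_{k-1}}$. Matching variances is known to matter for the
weak order, see \cite{Gas23}. For $z=(v,w)\in\R^n\times\R^n$ and $\xi\in\R^m$
define
\begin{gather*}
Y_{i1}(z)=\sum_{k\in\J_i}\Bigl(\rho g(v_k)w_k-\frac h2g(v_k)^2\Bigr),\qquad
Y_{i2}(z)=\frac{\bar\rho^2h}2\sum_{k\in\J_i}g(v_k)^2,\\
x_i(z,\xi)=Y_{i1}(z)+\sqrt{2Y_{i2}(z)}\;\xi_i .
\end{gather*}
With an independent standard normal vector $\xi$ we put
$\bX^{(n)}=x((V^{(n)},w),\xi)$.

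Now let $n$ be a multiple of $2m$. Let $U^1=(V^1,w^1)$ be a copy of
$(V^{(n)},w)$. Independently, generate $U^0=(V^0,w^0)$ as follows. Take a copy
$w^0$ of $w$, run \eqref{eq:scheme} with $n/2$ steps and increments
$w^0_{2j-1}+w^0_{2j}$, and put $V^0_k=V^{(n/2)}_{\lceil k/2\rceil}$. Then
$x(U^0,\xi)$ has the law of $\bX^{(n/2)}$. Thus both levels are obtained by
applying the same function to two different Gaussian vectors. The differences
of their means and covariances are
\[
\delta=\E V^1-\E V^0,\quad A=\cov(V^1,w^1)-\cov(V^0,w^0),\quad
B=\cov(V^1)-\cov(V^0).
\]
For smooth functions $u,\tilde u$ of $z=(v,w)$ let
\begin{align*}
\cL u&=\sum_k\delta_k\,\partial_{v_k}u
+\frac12\sum_{k,l}B_{kl}\,\partial_{v_k}\partial_{v_l}u
+\sum_{k,l}A_{kl}\,\partial_{v_k}\partial_{w_l}u,\\
\Gamma(u,\tilde u)&=(\nabla_vu)^\dagger B\,\nabla_v\tilde u
+(\nabla_vu)^\dagger A\,\nabla_w\tilde u
+(\nabla_v\tilde u)^\dagger A\,\nabla_wu .
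\end{align*}

\begin{algo}[Point and weight]\label{algo:corr}
Generate, independently of each other, $U^0$, $U^1$, a uniform variable $\tau$
on $[0,1]$, a standard normal vector $\xi\in\R^m$ and uniform signs
$\sigma_1,\dots,\sigma_m$. Put
\[
U=\tau\E U^1+(1-\tau)\E U^0+\sqrt\tau\,(U^1-\E U^1)
+\sqrt{1-\tau}\,(U^0-\E U^0).
\]
For $i,j\le m$ and $q,r\in\{1,2\}$ let $\Lambda_{iq}=(\cL Y_{iq})(U)$ and
$\Gamma_{iq,jr}=\Gamma(Y_{iq},Y_{jr})(U)$. For $q\le4$ let
$e_{i,q}=(2Y_{i2}(U))^{-q/2}\,\mathrm{He}_q(\xi_i)$, where $\mathrm{He}_q$ is
the monic Hermite polynomial of the standard normal law. Return
$\bx^{(n)}=x(U,\xi)$ and
\begin{equation}\label{eq:W}
\cW^{(n)}=\sum_{i,q}e_{i,q}\Lambda_{iq}+\frac12\sum_{i,j,q,r}
\bigl((1-\sigma_i\sigma_j)\,e_{i,q}\,e_{j,r}
+\sigma_i\sigma_j\,e_{i,q+r}\bigr)\Gamma_{iq,jr},
\end{equation}
where $q$ and $r$ range over $\{1,2\}$.
\end{algo}

The ingredients are classical. Conditioning on the volatility goes back to
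\cite{RT97}, the $e_{i,q}$ are likelihood ratio weights \cite{BG96}, and the
interpolation is that of Price and Slepian \cite{Pri58,Sle62}. The random signs
form a trace estimator \cite{Hut89}. They serve only to keep the cost
independent of $m$.

We call an $\R^m$-valued random vector \emph{regular} if, for some filtration,
its coordinates can be written as $\mathfrak m_i+\mathfrak r_i$ with martingale
differences $\mathfrak m_i$ and adapted $\mathfrak r_i$ such that
$\|\mathfrak m_i\|_p\le C_pm^{-1/2}$ and $\|\mathfrak r_i\|_p\le C_pm^{-1}$ for
all $p$.

\begin{theorem}\label{theo:corr}
Let $\varphi\colon\R^m\to\R$ be measurable and of polynomial growth.
\begin{enumerate}
\item[{[}I{]}] $\E[\varphi(\bx^{(n)})\cW^{(n)}]
=\E[\varphi(\bX^{(n)})]-\E[\varphi(\bX^{(n/2)})]$.
\item[{[}II{]}] $\|\cW^{(n)}\|_p\le C_p\,m\,n^{-1/2}\,\omega(1/n)$.
\item[{[}III{]}] The vectors $\bX^{(n)}$ and $\bx^{(n)}$ are regular. Both
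$\bX^{(n)}$ and $(\bx^{(n)},\cW^{(n)})$ can be simulated at cost $Cn\log(2n)$.
\item[{[}IV{]}] $\E[\varphi(\bX^{(n)})]\to\E[\varphi(\bX)]$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Summing [I] over successive refinements shows in particular that the total
variation distance between the laws of $\bX^{(n)}$ and $\bX$ is at most
$Cm\,n^{-1/2}\omega(1/n)$.

\subsection{Some technical estimates}

By (A) the function $\omega^2$ is concave. Hence
\begin{equation}\label{eq:conc}
\omega(t+h)^2-\omega(t)^2\le\omega(h)^2\quad\text{and}\quad
h\le\kappa^2\omega(h)^2 .
\end{equation}

\begin{lemma}\label{le:kernel}
One has $c_k^2\le\omega(h)^2$. The matrix $A$ is strictly lower triangular, and
its absolute row and column sums are at most $5\sqrt h\,\omega(h)$. Moreover,
\[
h\sum_{k,l}B_{kl}^2\le C\omega(h)^2,\qquad \sum_k|B_{kk}|\le\kappa^2,\qquad
\sum_k(\delta_k^2+B_{kk}^2)\le C\omega(h)^2 .
\]
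\end{lemma}

\begin{proof}
For $j\ge2$ we have $K\le K_{j-1}$ on $(t_{j-1},t_j]$. Therefore
$\omega(t_{k-1})^2\le\omega(h)^2+h\sum_{j\le k-2}K_j^2$, which is the first
claim.

We have $A=h(P^1-P^0)$, where
\[
P^1_{kl}=K_{k-l},\qquad P^0_{kl}=\tfrac12(K_{2j-1}+K_{2j})\ \text{ with }\
j=\lceil k/2\rceil-\lceil l/2\rceil .
\]
Put $r=k-l$, so that $|2j-r|\le1$. For $r\le0$ both entries vanish. For
$r\in\{1,2\}$ both lie in $[0,K_1]$, and for $r\ge3$ both lie in
$[K_{r+1},K_{r-2}]$. By telescoping, the absolute row and column sums of $A$
are at most $5hK_1\le5\sqrt h\,\omega(h)$. By Schur's test the same bound holds
for the operator norm of $A$.

Next,
\[
B=A(P^1)^\dagger+P^0A^\dagger+N^1-N^0,
\]
where $N^1$ and $N^0$ are the covariances of the terms in $V^1$ and $V^0$ that
contain the variables $\zeta$. The matrix $N^1$ is diagonal and $N^0$ is block
diagonal with blocks of size two. By the first claim and \eqref{eq:conc} their
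entries are at most $2\omega(h)^2$. Every row of $P^0$ and $P^1$ has squared
norm at most $\kappa^2/h$, since all variances are at most $\kappa^2$. So these
two matrices have Hilbert--Schmidt norm at most $\kappa/h$, and
\[
\|B\|_{\HS}\le10\kappa h^{-1/2}\omega(h)+Ch^{-1/2}\omega(h)^2
\le Ch^{-1/2}\omega(h).
\]

For odd $k$ the variables $V^0_k$ and $V^1_k$ have the same law, so
$\delta_k=B_{kk}=0$. For even $k$ one has
$B_{kk}=\omega(t_{k-1})^2-\omega(t_{k-2})^2\in[0,\omega(h)^2]$, and
$|\delta_k|\le\kappa(h+B_{kk})$ by (B). The last two claims now follow by
telescoping and \eqref{eq:conc}.
\end{proof}

From now on we write $U=(v,w)$. Let $\cF_k$ be generated by $\tau$, by all the
variables $\zeta$, and by $w^0_l,w^1_l$ for $l\le k$. Then $v_k$ is
$\cF_{k-1}$-measurable, while $w_k$ is $\cF_k$-measurable,
$\mathcal N(0,h)$-distributed and independent of $\cF_{k-1}$. Given $\tau$, the
variable $v_k$ is Gaussian with bounded mean and variance. Hence
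\begin{equation}\label{eq:expmom}
\sup_k\E[e^{a|v_k|}]\le C(a,\kappa)\qquad(a>0).
\end{equation}
We use repeatedly that martingale differences $M_k$ satisfy
\begin{equation}\label{eq:BDG}
\Bigl\|\sum_kM_k\Bigr\|_p^2\le C_p\sum_k\|M_k\|_p^2 ,
\end{equation}
by the inequalities of Burkholder and Minkowski.

\begin{lemma}\label{le:sum}
Let $\chi_k=a(v_k)w_k+b(v_k)\sqrt m\,h$ with measurable $a,b$ such that
$|a(x)|+|b(x)|\le Ce^{C|x|}$. Then $\|\chi_k\|_p\le C_p\sqrt h$. If each
$\pi_k$ is $\cF_{k-1}$-measurable, then for every $i$
\[
\Bigl\|\sum_{k\in\J_i}\pi_k\chi_k\Bigr\|_p^2
\le C_p\,h\sum_{k\in\J_i}\|\pi_k\|_{2p}^2 .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:expmom} and $mh\le1$. For the second,
the terms $\pi_ka(v_k)w_k$ are martingale differences, and we apply
\eqref{eq:BDG}, H\"older's inequality and \eqref{eq:expmom}. The sum of the
other terms has norm at most $C_p\sqrt m\,h\sum_{k\in\J_i}\|\pi_k\|_{2p}$.
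Since $|\J_i|=1/(mh)$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next lemma is the source of the gain. The entries of $B$ are not small
enough to be summed absolutely. But the diagonal of $A$ vanishes, the diagonal
of $B$ is summable, and the other entries appear only inside sums to which
Lemma~\ref{le:sum} applies.

\begin{lemma}\label{le:main}
For $q,r\in\{1,2\}$,
\[
m^{q-1}\sum_i\|\Lambda_{iq}\|_p^2+m^{q+r-2}\sum_{i,j}\|\Gamma_{iq,jr}\|_p^2
\le C_p\,h\,\omega(h)^2 .
\]
\end{lemma}

\begin{proof}
The rescaled function $\hat Y_{iq}=m^{(q-1)/2}Y_{iq}$ has the form
\[
\hat Y_{iq}(v,w)=\sum_{k\in\J_i}\bigl(a_q(v_k)w_k+b_q(v_k)\sqrt m\,h\bigr).
\]
By (C), the functions $a_q,b_q$ and their first two derivatives are bounded by
$Ce^{C|x|}$, uniformly in $m$. Put
\[
\chi^q_k=a_q'(v_k)w_k+b_q'(v_k)\sqrt m\,h,\qquad
\tilde\chi^q_k=a_q''(v_k)w_k+b_q''(v_k)\sqrt m\,h .
\]
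Since $A_{kk}=0$, we have
$\cL\hat Y_{iq}=\sum_{k\in\J_i}(\delta_k\chi^q_k+\frac12B_{kk}\tilde\chi^q_k)$.
Lemmas~\ref{le:sum} and \ref{le:kernel} give
\[
\sum_i\|\cL\hat Y_{iq}\|_p^2\le C_ph\sum_k(\delta_k^2+B_{kk}^2)
\le C_ph\,\omega(h)^2 .
\]

Further, $\Gamma(\hat Y_{iq},\hat Y_{jr})
=S^{qr}_{ij}+S^{rq}_{ji}+\1_{\{i=j\}}T_i$, where
\[
S^{qr}_{ij}=\sum_{k\in\J_i}\chi^q_k\,\pi_{kj},\qquad
\pi_{kj}=\sum_{l\in\J_j,\,l<k}\bigl(B_{kl}\chi^r_l+A_{kl}\,a_r(v_l)\bigr),
\]
and $T_i=\sum_{k\in\J_i}B_{kk}\chi^q_k\chi^r_k$. Here we used that $B$ is
symmetric and that $A$ is strictly lower triangular. The variable $\pi_{kj}$ is
$\cF_{k-1}$-measurable. By Lemma~\ref{le:sum} and \eqref{eq:expmom},
\[
\|\pi_{kj}\|_{2p}^2\le C_p\Bigl(h\sum_{l\in\J_j}B_{kl}^2
+\Bigl(\sum_{l\in\J_j}|A_{kl}|\Bigr)^2\Bigr).
\]
We apply Lemma~\ref{le:sum} once more, sum over $i$ and $j$, and use
Lemma~\ref{le:kernel}. This gives
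\[
\sum_{i,j}\|S^{qr}_{ij}\|_p^2\le C_p\Bigl(h^2\sum_{k,l}B_{kl}^2
+h\sum_k\Bigl(\sum_l|A_{kl}|\Bigr)^2\Bigr)\le C_ph\,\omega(h)^2 .
\]
Finally, $\sum_i\|T_i\|_p\le C_ph\sum_k|B_{kk}|\le C_ph$, and
$h^2\le\kappa^2h\,\omega(h)^2$ by \eqref{eq:conc}.
\end{proof}

We recall the Gaussian interpolation formula in the form that we need.

\begin{lemma}\label{le:interp}
Let $u\in C^2(\R^{2n})$, and suppose that $u$ and its first two derivatives
grow at most exponentially. Then $\E[u(U^1)]-\E[u(U^0)]=\E[(\cL u)(U)]$.
\end{lemma}

\begin{proof}
Let $U(t)$ be the vector $U$ with $\tau$ replaced by $t$, and let
$\tilde U^a=U^a-\E U^a$. For $t\in(0,1)$,
\[
\frac d{dt}\E[u(U(t))]=\E\Bigl[\Bigl\langle\nabla u(U(t)),\
\E U^1-\E U^0+\frac{\tilde U^1}{2\sqrt t}-\frac{\tilde U^0}{2\sqrt{1-t}}
\Bigr\rangle\Bigr].
\]
By Gaussian integration by parts, the last two terms contribute
$\frac12\E\operatorname{tr}\bigl((\cov U^1-\cov U^0)\nabla^2u(U(t))\bigr)$.
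Since $w^0$ and $w^1$ have the same law, the derivative equals
$\E[(\cL u)(U(t))]$. It remains to integrate over $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:corr}}

For $y=(y_{i1},y_{i2})_{i\le m}$ with all $y_{i2}>0$, let $\phi_y$ be the
density of independent normal variables with means $y_{i1}$ and variances
$2y_{i2}$. Put $\Phi(y)=\int\varphi(x)\phi_y(x)\,dx$. This function is smooth
and of polynomial growth. Its derivatives are bounded by polynomials in $|y|$
and the $1/y_{i2}$.

\begin{proof}[Proof of Theorem~\ref{theo:corr} I]
By (C) and (D), Lemma~\ref{le:interp} applies to $u=\Phi\circ Y$. With the
chain rule we obtain
\begin{multline}\label{eq:chain}
\E[\varphi(\bX^{(n)})]-\E[\varphi(\bX^{(n/2)})]\\
=\E\Bigl[\sum_{i,q}\partial_{iq}\Phi(Y(U))\,\Lambda_{iq}
+\frac12\sum_{i,j,q,r}\partial_{iq}\partial_{jr}\Phi(Y(U))\,\Gamma_{iq,jr}
\Bigr].
\end{multline}
For $q\in\{1,2\}$ one has $\partial_{y_{iq}}\phi_y=(-\partial_{x_i})^q\phi_y$,
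and for all $q$
\[
(-\partial_{x_i})^q\phi_y(x)=(2y_{i2})^{-q/2}\,
\mathrm{He}_q\Bigl(\frac{x_i-y_{i1}}{\sqrt{2y_{i2}}}\Bigr)\phi_y(x).
\]
Hence $\partial_{iq}\Phi(Y(U))=\E[\varphi(\bx^{(n)})e_{i,q}\,|\,U]$ and
\[
\partial_{iq}\partial_{jr}\Phi(Y(U))=
\begin{cases}
\E[\varphi(\bx^{(n)})\,e_{i,q}\,e_{j,r}\,|\,U],&\text{if }i\ne j,\\
\E[\varphi(\bx^{(n)})\,e_{i,q+r}\,|\,U],&\text{if }i=j.
\end{cases}
\]
Since $\E[\sigma_i\sigma_j]=\1_{\{i=j\}}$, the right hand side of
\eqref{eq:chain} equals $\E[\varphi(\bx^{(n)})\cW^{(n)}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:corr} II]
By Jensen's inequality and (D),
\[
\frac1{2mY_{i2}(U)}\le\frac{\kappa^2}{|\J_i|}\sum_{k\in\J_i}g(v_k)^{-2}.
\]
So (C) and \eqref{eq:expmom} give $\|e_{i,q}\|_p\le C_pm^{q/2}$. Fix $q$ and
$r$, and let $T_{ij}$ be the corresponding summand of the second sum in
\eqref{eq:W}. By H\"older's inequality,
\[
\|e_{i,q}\Lambda_{iq}\|_p\le C_pm^{q/2}\|\Lambda_{iq}\|_{2p},\qquad
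\|T_{ij}\|_p\le C_pm^{(q+r)/2}\|\Gamma_{iq,jr}\|_{2p}.
\]
Given $U$, the pairs $(\xi_i,\sigma_i)$ are independent. The variables
$e_{i,q}\Lambda_{iq}$ and $T_{ii}=e_{i,q+r}\Gamma_{iq,ir}$ vanish when
integrated over the $i$th pair, so \eqref{eq:BDG} applies to their sums. For
$i\ne j$, the variable $T_{ij}$ vanishes when integrated over the $i$th pair
and also when integrated over the $j$th pair. We may therefore apply
\eqref{eq:BDG} to $\sum_i\sum_{j<i}(T_{ij}+T_{ji})$, first in $i$ and then, for
fixed $i$, in $j$. Altogether,
\[
\|\cW^{(n)}\|_p^2\le C_p\sum_{q,r}\Bigl(m^q\sum_i\|\Lambda_{iq}\|_{2p}^2
+m^{q+r}\sum_{i,j}\|\Gamma_{iq,jr}\|_{2p}^2\Bigr).
\]
By Lemma~\ref{le:main} this is at most $C_pm^2h\,\omega(h)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:corr} III]
For $\bx^{(n)}$ we use the filtration
$\cF_{in/m}\vee\sigma(\xi_1,\dots,\xi_i)$ and put
\[
\mathfrak m_i=\rho\sum_{k\in\J_i}g(v_k)w_k+\sqrt{2Y_{i2}(U)}\,\xi_i,\qquad
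\mathfrak r_i=-\frac h2\sum_{k\in\J_i}g(v_k)^2 .
\]
The required bounds follow from \eqref{eq:expmom} and \eqref{eq:BDG}. The same
argument with $(V^{(n)},w)$ in place of $U$ applies to $\bX^{(n)}$.

The matrix $P^1$ is a Toeplitz matrix. The matrix $P^0$ arises from one by
duplicating rows and columns. By the fast Fourier transform, products of
vectors with $P^0$, $P^1$, $A$, $B$ and their transposes thus cost
$\cO(n\log(2n))$. This covers the simulation of $\bX^{(n)}$, $U^0$ and $U^1$.
All the $Y_{iq}$, $e_{i,q}$ and $\Lambda_{iq}$ are then obtained at total cost
$\cO(n)$. For fixed $q$ and $r$, the second sum in \eqref{eq:W} consists of
three expressions of the form
\[
\sum_{i,j}\lambda_i\lambda_j'\,\Gamma_{iq,jr}
=\Gamma\Bigl(\sum_i\lambda_iY_{iq},\sum_j\lambda'_jY_{jr}\Bigr)(U),
\]
where the coefficients $\lambda_i,\lambda'_j$ are treated as constants. Each
needs two gradients, at cost $\cO(n)$, and three products with $A$ or $B$.
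\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:corr} IV]
In \eqref{eq:scheme} take $w_k=W_{t_k}-W_{t_{k-1}}$, with $\zeta$ independent
of $W$. Then $\mu(t_{k-1})+\sum_{l<k}K_{k-l}w_l$ is the conditional expectation
of $V_{t_{k-1}}$ given $w$. Hence
$\|V^{(n)}_k-V_{t_{k-1}}\|_2^2=2c_k^2\le2\omega(h)^2$. For $s<t$, assumption
(A) gives
\[
\mathrm{Var}(V_t-V_s)\le\omega(t-s)^2
+\int_0^s\bigl(K(u)^2-K(u+t-s)^2\bigr)du\le2\omega(t-s)^2 .
\]
Together with (B) and (C), it follows that $\|g(V^{(n)}_k)-g(V_t)\|_4\to0$,
uniformly in $k$ and $t\in(t_{k-1},t_k]$. By It\^o's isometry, $Y(V^{(n)},w)$
converges in $L^2$ to the vector $Y^\infty$ with
\[
Y^\infty_{i1}=\int_{(i-1)/m}^{i/m}\Bigl(\rho g(V_t)\,dW_t
-\frac12g(V_t)^2dt\Bigr),\qquad
Y^\infty_{i2}=\frac{\bar\rho^2}2\int_{(i-1)/m}^{i/m}g(V_t)^2dt>0 .
\]
The sequence is also bounded in every $L^p$. Consequently,
$\E[\Phi(Y(V^{(n)},w))]\to\E[\Phi(Y^\infty)]$. The limit is
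$\E[\varphi(\bX)]$, because $\bX$ has the conditional density $\phi_{Y^\infty}$
given $W$.
\end{proof}

\section{Proof of Theorem~\ref{theo:dates}}\label{sec:pf1}

Here constants may also depend on $m$.

1) \emph{The corrections.} By Theorem~\ref{theo:corr}, H\"older's inequality
and $\omega_0\ge\kappa^{-1}$, the corrections \eqref{eq:Delta} satisfy
\begin{equation}\label{eq:levels}
\|\Delta_\ell\|_4\le C2^{-\ell/2}\omega_\ell,\qquad
\mathrm{cost}(\Delta_\ell)\le C2^\ell(\ell+1),\qquad
\sum_{\ell=0}^\infty\E[\Delta_\ell]=\E[\varphi(\bX)].
\end{equation}

2) \emph{Bias, variance and cost.} Since $p_\ell\le2^{-\ell-1}$, the level can
be drawn at cost $\cO(1)$ from a geometric variable and one rejection step. We
have $\E[Z_s]=\sum_{\ell\le s}\E[\Delta_\ell]$, so the bias is at most
$C\sum_{\ell>s}2^{-\ell/2}$. Moreover,
\[
\E[|Z_s|^2]=\sum_{\ell\le s}\frac{\E[|\Delta_\ell|^2]}{p_\ell}\le CR(s)
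\quad\text{and}\quad
\sum_{\ell\le s}p_\ell\,\mathrm{cost}(\Delta_\ell)\le CR(s).
\]
As $R(s)\ge\kappa^{-1}$, this proves \eqref{eq:three}.

3) \emph{Synthesis.} The average of $\lceil2CR(s)\eps^{-2}\rceil$ independent
copies of $Z_s$ has variance at most $\eps^2/2$ and expected cost
$\cO(R(s)^2\eps^{-2})$. For (1) take $s=\infty$. In the model \eqref{eq:rB} one
may choose $\omega_\ell=2^{-H\ell}$, so that $R(\infty)<\infty$. For (2) take
$s=2\log_2(1/\eps)+\cO(1)$ such that the bias is at most $\eps/2$, and use
$R(s)\le\kappa(s+1)^{3/2}$.

4) \emph{The lower bound.} We use Bakhvalov's argument \cite{Bak59}. Since
$\bX$ has a density, $\R^m$ can be partitioned into $4N$ sets of probability
$1/(4N)$ each. Let $\varphi$ equal an independent uniform sign on each set.
Given the random numbers of the algorithm and the values it has seen, the signs
of the unvisited sets are still independent and uniform. In expectation at
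least $3N$ sets are unvisited. So the mean square error, averaged over the
signs, is at least $3N/(4N)^2$. \qed

\section{Proof of Theorem~\ref{theo:path}}\label{sec:pf2}

We use two level indices, in the manner of \cite{HNT16}. For $x\in\R^m$ put
$y_j=x_1+\dots+x_j$ and $y_0=0$. In case (1) let
\[
f_m(x)=(c-a_m(x))_+\quad\text{with}\quad a_m(x)=\frac1m\sum_{j=1}^me^{y_j},
\qquad\text{and}\quad\beta=1.
\]
In case (2) let $f_m(x)$ be the value of $f$ at the piecewise linear path
through the points $(j/m,y_j)$, and let $\beta=\frac12$. For $m=2^i$ define
$\varphi_0=f_1$ and, if $i\ge1$,
\[
\varphi_i(x)=f_m(x)-f_{m/2}(x_1+x_2,\dots,x_{m-1}+x_m).
\]
By continuity of $X$ and dominated convergence, the quantity to be computed is
$\sum_i\E[\varphi_i(\bX)]$, where the $i$th term uses $m=2^i$ dates. Fix
$\eta\in(0,\frac14)$. Constants may now depend on $\eta$, $H$, $c$ and $f$.

1) \emph{Size of $\varphi_i$.} We claim that every regular vector $x$ satisfies
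\begin{equation}\label{eq:phi}
\|\varphi_i(x)\|_4\le Cm^{\eta-\beta}.
\end{equation}
This is clear for $i=0$, so let $i\ge1$. In case (2) we have
$|\varphi_i(x)|\le C\max_j|x_j|$. The $L^p$-norm of the maximum is at most
$C_pm^{1/p-1/2}$, and we take $p$ large.

In case (1) let $E$ be the event that $|y_j-y_{j'}|\le1$ whenever
$|j-j'|\le2m^{1-\eta}$. By regularity and \eqref{eq:BDG} one has
$\|y_j-y_{j'}\|_p\le C_p(|j-j'|/m)^{1/2}$. A union bound with large $p$ gives
$\P(E^c)\le Cm^{-4}$. Let $a'=\frac2m\sum_{j\text{ even}}e^{y_j}$, with $j$
ranging over $\{2,\dots,m\}$, be the average that appears in $f_{m/2}$. Every
$j\in\{0,\dots,m\}$ has at least $m^{1-\eta}/2$ of these even indices within
distance $2m^{1-\eta}$. Hence, on $E$,
\[
a_m\wedge a'\ge\tfrac12m^{-\eta}e^{y_j-1}\qquad(j=0,\dots,m).
\]
If $\varphi_i(x)\ne0$, then $a_m\wedge a'<c$, and on $E$ all $e^{y_j}$ are then
at most $M=2ec\,m^\eta$. Now
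$a'-a_m=\frac1m\sum_{j\text{ even}}e^{y_{j-1}}(e^{x_j}-1)$, and
$|e^u-1-u|\le u^2$ for $|u|\le1$. Therefore
\[
|\varphi_i(x)|\le c\,\1_{E^c}
+\frac1m\Bigl|\sum_{j\text{ even}}(e^{y_{j-1}}\wedge M)\,x_j\Bigr|
+\frac Mm\sum_jx_j^2 .
\]
By regularity and \eqref{eq:BDG}, each of the three terms has $L^4$-norm at
most $Cm^{\eta-1}$. This proves \eqref{eq:phi}.

2) \emph{The corrections.} Let $n_i=2^{\lceil2i/(1+2H)\rceil}$. This is a
multiple of $m=2^i$, and $n_i^{1/2+H}\ge m$. With $m$ dates define
\[
\Delta_{i,0}=\varphi_i(\bX^{(n_i)}),\qquad
\Delta_{i,\ell}=\varphi_i(\bx^{(n_i2^\ell)})\,\cW^{(n_i2^\ell)}
\quad(\ell\in\N).
\]
Theorem~\ref{theo:corr} and \eqref{eq:phi} give
\[
\|\Delta_{i,\ell}\|_2\le C2^{-i(\beta-\eta)}2^{-\ell(1/2+H)},\qquad
\mathrm{cost}(\Delta_{i,\ell})\le Cn_i2^\ell(i+\ell+1).
\]
They also show that $\sum_{i,\ell}\E[\Delta_{i,\ell}]$ converges absolutely to
the quantity to be computed.

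3) \emph{Synthesis.} Put
$p_{i\ell}=\frac14\,2^{-i\beta}n_i^{-1/2}2^{-\ell(1+H)}$ and note that
$p_{i\ell}\le2^{-i-\ell-2}$. For $i,\ell\le s$, return
$\Delta_{i,\ell}/p_{i\ell}$ with probability $p_{i\ell}$, and otherwise return
$0$. The bias of this estimator is at most $C2^{-s(1/2-\eta)}$. Its second
moment and its expected cost are both bounded by
\[
Q(s)=C\sum_{i,\ell\le s}(i+\ell+1)\,
2^{\,i\,(\frac1{1+2H}-\beta+2\eta)}\,2^{-\ell H}.
\]
In case (1) we have $H>0$ and $\beta=1$. So $Q(\infty)<\infty$ for small
$\eta$, and we take $s=\infty$. In case (2) we choose $s$ such that $2^s$ is a
suitable multiple of $\eps^{-2/(1-2\eta)}$, and average $\cO(Q(s)\eps^{-2})$
copies. The expected cost is of order
\[
\eps^{-2}Q(s)^2\le C\eps^{-2}(s+1)^6\,2^{\,s\,(\frac2{1+2H}-1+4\eta)} .
\]
As $\eta\to0$, the resulting exponent of $1/\eps$ tends to $4/(1+2H)$. \qed

\section{Proof of Theorem~\ref{theo:SA}}\label{sec:pf3}

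We follow the plan of \cite{Der19}: an a priori bound in $L^2$ shows that the
averaged scheme is governed by its linearisation at $\theta^*$. Put
$e_j=\theta_j-\theta^*$ and $R_j=R(s_j)$. The sequence $(R_j)$ is
nondecreasing, and $\kappa^{-1}\le R_j\le C(1+\log j)^{3/2}$. Let $\cH_j$ be
generated by the first $j$ steps, and write
\[
Z_{s_j}(\theta_{j-1})=F(\theta_{j-1})+b_j+D_j
\]
with an $\cH_{j-1}$-measurable bias $b_j$ and a martingale difference $D_j$.
The bounds \eqref{eq:three} hold for each component, uniformly in $\theta$. So
\[
|b_j|\le C/j\quad\text{and}\quad
\E[|Z_{s_j}(\theta_{j-1})|^2\,|\,\cH_{j-1}]\le CR_j ,
\]
and $N$ steps have expected cost $\cO(NR_N)$.

1) \emph{The a priori bound.} The projection does not increase the distance to
$\theta^*$, and $\Theta$ is bounded. By \eqref{eq:contr} and $1/j\le\gamma_j$,
\[
\E[|e_j|^2\,|\,\cH_{j-1}]\le(1-2L\gamma_j)|e_{j-1}|^2+C\gamma_j^2R_j .
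\]
Lemma~\ref{le:app} yields $\E[|e_j|^2]\le C\gamma_jR_j$ and $e_j\to0$ almost
surely. In particular, $\theta_j$ is eventually an interior point of $\Theta$.
So the projection is active only finitely often.

2) \emph{Linearisation.} Put $r_j=F(\theta_{j-1})-Ge_{j-1}$. By step 1, almost
surely,
\[
G\sum_{j=1}^Ne_{j-1}=-\sum_{j=1}^ND_j-\sum_{j=1}^N(r_j+b_j)
+\sum_{j=1}^N\frac{e_j-e_{j-1}}{\gamma_j}+\cO(1).
\]
We have $\sum_{j\le N}|b_j|=\cO(\log N)$. Since $\psi(1+\lambda)>1$,
\[
\sum_{j=1}^N\E|r_j|\le C\sum_{j=1}^N(\gamma_jR_j)^{(1+\lambda)/2}=o(\sqrt N).
\]
Summation by parts and $\psi<1$ give
\[
\E\Bigl|\sum_{j=1}^N\frac{e_j-e_{j-1}}{\gamma_j}\Bigr|
\le C\sqrt{R_N}\Bigl(N^{\psi/2}+\sum_{j=1}^Nj^{\psi/2-1}\Bigr)=o(\sqrt N).
\]
By \eqref{eq:contr} one has $\langle Gx,x\rangle\le-L|x|^2$ for all $x$, so $G$
is invertible. It follows that
\begin{equation}\label{eq:lin}
\sqrt N(\bar\theta_N-\theta^*)+G^{-1}\frac1{\sqrt N}\sum_{j=1}^ND_j\to0,
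\quad\text{in probability}.
\end{equation}
Since $\E[|\sum_{j\le N}D_j|^2]\le CNR_N$, the tightness follows.

3) \emph{Asymptotic normality.} Assume the additional hypotheses. By weak
continuity and the bound on fourth moments in \eqref{eq:levels}, each map
$\theta\mapsto\E[\Delta_\ell(\theta)\Delta_\ell(\theta)^\dagger]$ is continuous
at $\theta^*$. The contribution of level $\ell$ to the second moment of
$Z_s(\theta)$ is at most $C\sqrt{\ell+1}\,\omega_\ell$, which is summable. As
$F(\theta_{j-1})+b_j\to0$, dominated convergence gives
$\cov(D_j|\cH_{j-1})\to\Sigma$ almost surely.

The same two bounds show that the variables $|Z_s(\theta)|^2$ are uniformly
integrable over all $s$ and $\theta$. This implies the conditional Lindeberg
condition for $(D_j)$. The martingale central limit theorem
\cite[Cor.~3.1]{HH80} yields
$N^{-1/2}\sum_{j\le N}D_j\Rightarrow\mathcal N(0,\Sigma)$, and we conclude with
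\eqref{eq:lin}. \qed

\appendix

\section{A mean square bound}

The following estimate is standard. We include the short argument.

\begin{lemma}\label{le:app}
Let $\gamma_j=j^{-\psi}$ with $\psi\in(\frac12,1)$, and let $(R_j)$ be
positive, nondecreasing and bounded by a power of $\log(j+2)$. Suppose that a
bounded, nonnegative, adapted sequence $(u_j)$ satisfies
\[
\E[u_j\,|\,\cH_{j-1}]\le(1-2L\gamma_j)u_{j-1}+C\gamma_j^2R_j
\]
with $L>0$. Then $\E[u_j]=\cO(\gamma_jR_j)$, and $u_j\to0$ almost surely.
\end{lemma}

\begin{proof}
Choose $j_0$ such that $2L\gamma_j\le1$ and
$\gamma_{j-1}\le(1+L\gamma_j)\gamma_j$ for $j>j_0$. Choose $C'\ge C/L$ with
$\E[u_{j_0}]\le C'\gamma_{j_0}R_{j_0}$. By induction, for $j>j_0$,
\[
\E[u_j]\le(1-L\gamma_j)\,C'\gamma_jR_j+C\gamma_j^2R_j\le C'\gamma_jR_j .
\]
The sequence $u_j+C\sum_{i>j}\gamma_i^2R_i$ is a nonnegative supermartingale,
so it converges almost surely. The limit is zero because $\E[u_j]\to0$.
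\end{proof}

\end{document}
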